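# Equivalence of Bosonic and Fermionic Circuit Complexity under 2D Bosonisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Nielsen complexities that bosonic and fermionic quadratic gates assign to the same state of a chiral free fermion in 1+1 dimensions. We determine all states that are Gaussian in both descriptions. For those without a bosonic displacement, we prove that the two complexities agree up to a constant factor, for every Schatten cost function with $1\le p<\infty$. The constant depends only on $p$. In particular, the fermionic complexity has neither the ultraviolet divergence nor the quasi-periodic behaviour suggested by earlier numerical work. The equivalence fails for $p=\infty$ and for displaced states.

## 1 Introduction

The complexity of a quantum state is the cost of the cheapest circuit that prepares it from a reference state. In field theory it is usually computed by Nielsen's geometric method [1], with gates that are quadratic in the fields. This was done for free bosons in [2] and for free fermions in [3, 4]. The answer depends on the choice of gates, and in field theory little is known about how strongly.

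Ge and Policastro [5] proposed 2D bosonisation as a test of this dependence. One Hilbert space then carries two sets of quadratic gates, and neither set contains the other. They found a family of states that are Gaussian for both sets, and conjectured that it contains all such *bi-Gaussian* states. For two subfamilies they computed both complexities numerically, with the Schatten norms $p=1,2$. The bosonic complexity was independent of the cutoff $\Lambda$. The fermionic one oscillated, with peaks growing like $\ln\Lambda$. They concluded that the choice of gates changes the complexity of these states qualitatively.

We solve the comparison problem for the whole class and reach the opposite conclusion. Let $\mathcal C^b_p$ and $\mathcal C^f_p$ be the two complexities relative to the vacuum. Call a state *centred* if the bosonic oscillators have zero expectation value in it. The bi-Gaussian states of [5] are all centred.

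**Theorem 1.** *For each $1\le p<\infty$ there is a constant $A_p$ such that every centred bi-Gaussian state satisfies*
$$A_p^{-1}\,\mathcal C^b_p\;\le\;\mathcal C^f_p\;\le\;A_p\,\mathcal C^b_p .\tag{1.1}$$
*For $p=2$ the upper bound holds with constant $1$, and this value is optimal.*

No cutoff is used, and the state may be arbitrarily far from the vacuum.

The states turn out to be labelled by closed plane curves. The bosonic complexity is determined by the Grunsky operator of the curve, whose Schatten class membership was studied in [6–8]. The fermionic complexity is determined by the fermionic Grunsky operator of Kristel, Schippers and Staubach [9].

The closest earlier result is that of Martino and Wang [10]. They express the Loewner energy of the curve as a determinant of the fermionic operator. They also compare this energy with the Hilbert–Schmidt norm of that operator, with a constant that depends on the quasiconformal distortion of the curve. Together with [7], this gives (1.1) for $p=2$ on states of bounded squeezing, and it gives the one-sided bound with constant $1$. What is new in Theorem 1 is the two-sided bound with no dependence on the state, and its validity for every $p$.

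Our proof uses the reflection of Ahlfors and Weill [11], a theorem of Luecking [12], and wavelet estimates for singular values in the spirit of Rochberg and Semmes [13].

Sections 2 and 3 recall bosonisation and the Nielsen complexity of Gaussian states. Section 4 classifies the bi-Gaussian states, and Section 5 proves Theorem 1. Section 6 treats the main example of [5] and the limits of the theorem, and Section 7 concludes. Some elementary integrals are evaluated in Appendix A.

## 2 2D bosonisation

We label the fermion modes $c_k$ by half-integers. The vacuum is annihilated by $c_k$ for $k>0$ and by $c_k^\dagger$ for $k<0$. The bosonic oscillators are
$$b_n^\dagger=n^{-1/2}\sum_k c^\dagger_{k+n}c_k,\qquad n\ge1 .$$
These conventions differ from those of [5] by a shift of labels and a phase. We work at fermion number zero, since the other sectors are obtained by shifting $k$.

A normalisable bosonic Gaussian state is proportional to
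$$|\Psi\rangle=\exp\Big(\tfrac12\sum_{m,n} Z_{mn}b_m^\dagger b_n^\dagger+\sum_n v_nb_n^\dagger\Big)|0\rangle .\tag{2.1}$$
Here $Z$ is symmetric and Hilbert–Schmidt, $\|Z\|<1$, and $v\in\ell^2$. The state is centred when $v=0$.

A fermionic Gaussian state of fermion number zero with $\langle0|\Psi\rangle=1$ has the form
$$|\Psi\rangle=\exp\Big(\sum_{k,l>0}K_{kl}\,c_k^\dagger c_{-l}\Big)|0\rangle ,\tag{2.2}$$
with $K$ Hilbert–Schmidt.

We use the standard criterion for (2.2), reviewed in [14]. Put $\tau(t)=\langle0|\exp(\sum_n\sqrt n\,t_nb_n)|\Psi\rangle$ and $[z]=(z,z^2/2,z^3/3,\dots)$. A state with $\tau(0)=1$ has the form (2.2) if and only if
$$\det\Big[\frac1{z_i-w_j}\Big]\;\tau\Big(\sum_{i=1}^n([z_i]-[w_i])\Big)=\det\Big[\frac{\tau([z_i]-[w_j])}{z_i-w_j}\Big]\tag{2.3}$$
for all $n$ and all distinct points $z_i,w_j$ of the unit disc $\mathbb D$. The left side is the fermionic $2n$-point function between $\langle0|$ and $|\Psi\rangle$, so (2.3) is Wick's theorem. When it holds,
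$$K(z,w):=\sum_{k,l}K_{kl}z^{k-1/2}w^{l-1/2}=\frac{\tau([z]-[w])-1}{z-w}.\tag{2.4}$$

## 3 Nielsen complexity of Gaussian states

The complexity of a Gaussian state is $\frac12\|\ln\Delta\|_p$, where $\Delta$ is the relative covariance matrix and $\|\cdot\|_p$ is the Schatten norm [3, 5]. Write the singular values of $Z$ as $\tanh r_j$ and those of $K$ as $\tan\theta_j$, in decreasing order.

For a centred state the bosonic $\Delta$ has eigenvalues $e^{\pm2r_j}$. The fermionic $\Delta$ has eigenvalues $e^{\pm2i\theta_j}$, each occurring twice. Hence
$$\mathcal C_p^b=\Big(2\sum_jr_j^p\Big)^{1/p},\qquad \mathcal C_p^f=\Big(4\sum_j\theta_j^p\Big)^{1/p}.\tag{3.1}$$

The norm of a centred bi-Gaussian state can be computed from either (2.1) or (2.2). This gives the sum rule
$$\ln\langle\Psi|\Psi\rangle=\sum_j\ln\cosh r_j=-2\sum_j\ln\cos\theta_j ,\tag{3.2}$$
which expresses the equality of the determinants in [7] and [10].

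Since $\theta^2\le-2\ln\cos\theta$ and $\ln\cosh r\le r^2/2$, we obtain $\mathcal C_2^f\le\mathcal C_2^b$. Both elementary inequalities are sharp for small arguments, so the ratio of the complexities tends to $1$ near the vacuum. This proves the last sentence of Theorem 1.

## 4 The class of bi-Gaussian states

For the state (2.1), define
$$\varphi(z,w)=\sum_{m,n}\frac{Z_{mn}z^mw^n}{\sqrt{mn}},\qquad V(z)=\sum_n\frac{v_nz^n}{\sqrt n}.$$
Both series converge for $z,w\in\mathbb D$. The matrix $Z$ is the *Grunsky matrix* of a univalent meromorphic function $f(z)=z+O(z^2)$ on $\mathbb D$ if
$$e^{\varphi(z,w)}=\frac{f(z)-f(w)}{z-w}\,\frac{z}{f(z)}\,\frac{w}{f(w)} .$$

**Proposition 2.** *The state (2.1) is a fermionic Gaussian state if and only if $Z$ is a Grunsky matrix. There is no condition on $v$, and*
$$K(z,w)=e^{V(z)-V(w)}\frac{\sqrt{f'(z)f'(w)}}{f(z)-f(w)}-\frac1{z-w}.\tag{4.1}$$

Related algebraic characterisations of Grunsky matrices appear in [15, 16].

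*Proof.* Let $E(z,w)=(z-w)e^{\varphi(z,w)}$. Insert the Gaussian $\tau$ into (2.3) and use Cauchy's determinant formula. The factors that depend on a single point cancel, leaving
$$\frac{\prod_{i<j}E(z_i,z_j)E(w_j,w_i)}{\prod_{i,j}E(z_i,w_j)}=\det\Big[\frac1{E(z_i,w_j)}\Big].\tag{4.2}$$
For $n=2$ this reads
$$E(z_1,z_2)E(w_2,w_1)=E(z_1,w_2)E(z_2,w_1)-E(z_1,w_1)E(z_2,w_2).$$
Set $w_1=0$, use $E(z,0)=z$, and differentiate at $w_2=0$. The result is
$$E(z,w)=zB(w)-wB(z),\qquad B(z)=-\partial_wE(z,0),\qquad B(0)=1.$$
Since $E$ does not vanish off the diagonal, $f=z/B$ is univalent, and $Z$ is its Grunsky matrix.

Conversely, suppose $E(z,w)=(f(z)-f(w))B(z)B(w)$. Then (4.2) is Cauchy's formula in the variables $f(z_i),f(w_j)$. Equation (4.1) follows from (2.4). ∎

A Grunsky matrix is Hilbert–Schmidt with norm less than $1$ exactly when $f(\mathbb D)$ is bounded by a Weil–Petersson quasicircle [7, 8]. The centred bi-Gaussian states therefore form the Weil–Petersson Teichmüller space.

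For a smooth curve, the state is the image of the vacuum under a diffeomorphism of the circle [7, 17]. It is thus the ground state of one of the inhomogeneous Hamiltonians of [5]. The conjecture of [5] holds once that family is completed to include the non-smooth Weil–Petersson curves.

## 5 Comparison of the two complexities

Throughout this section $v=0$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $p$.

### 5.1 Preliminaries

Replacing $f(z)$ by $f(sz)/s$, with $s<1$, multiplies $Z$ and $K$ on both sides by diagonal contractions. Each singular value is then at most its original value, and converges to it as $s\to1$. Both sums in (3.1) therefore converge to their original values. So we may assume that $f$ is univalent on a neighbourhood of $\overline{\mathbb D}$.

The kernel $K$ and the Grunsky kernel
$$G(z,w)=\partial_z\partial_w\varphi=\frac{f'(z)f'(w)}{(f(z)-f(w))^2}-\frac1{(z-w)^2}$$
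are unchanged when $f$ is followed by a Möbius map. We may thus take $\Omega=f(\mathbb D)$ to be bounded. Let $\Omega_*$ be its exterior.

Let $d\lambda=dA/\pi(1-|\zeta|^2)^2$ be the hyperbolic measure on $\mathbb D$. Its analogue on $\Omega_*$ is $d\lambda_*=dA/\pi R_*^2$, where $R_*$ is the conformal radius. Distances and balls $B(\zeta,\rho)$ in $\mathbb D$ are hyperbolic.

**Fermions.** In $L^2(S^1,d\phi/2\pi)$, with the inner product linear in its first argument, let $P$ project on $H^2=\overline{\rm span}\{z^n:n\ge0\}$. Let $W$ be the closure of the set of functions $(u\circ f)\sqrt{f'}$, where $u$ is holomorphic near $\overline{\Omega_*}$ and $u(\infty)=0$. Let $Q$ project on $W$.

By Cauchy's formula and (4.1), $W$ is spanned by the functions $z\mapsto (z-w)^{-1}+K(z,w)$. So $W$ is the graph of $K$ over $(H^2)^\perp$, and
$$X:=QP\quad\text{has singular values }\ \sin\theta_j .$$
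Define the antiunitary map $Ju=\bar z\bar u$. It satisfies $JP=P^\perp J$. Since $K$ is antisymmetric, it also satisfies $JQ=Q^\perp J$.

**Bosons.** For $F$ holomorphic near $\overline{\Omega_*}$, there is a sequence $x$ such that on $S^1$
$$F\circ f=\text{const}+\sum_n\frac{x_nz^{-n}}{\sqrt n}-\sum_n\frac{(Zx)_nz^n}{\sqrt n},\qquad 
\|F\|_D^2:=\frac1\pi\int_{\Omega_*}|F'|^2dA=\|x\|^2-\|Zx\|^2.\tag{5.1}$$
For $F(\xi)=f'(w)/(\xi-f(w))$, the first identity follows from the definition of $\varphi$. The general case follows from Cauchy's formula, and the second identity is Green's theorem. The sequences $x$ that occur are dense in $\ell^2$.

We also write $F$ for multiplication by $F\circ f$. This operator preserves $W$, so $Q^\perp FQ=0$. Put $H_F=QFQ^\perp$. In the conformal coordinate of $\Omega_*$, this is the usual Hankel operator of $F$. Hence
$$\|H_F\|_2=\|F\|_D\le\|x\|.\tag{5.2}$$

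### 5.2 A lower bound on the fermionic complexity

**Proposition 3.** $\|Z\|_p\lesssim\|X\|_p$.

*Proof.* We use the wavelets
$$\psi_\zeta(z)=(1-|\zeta|^2)^{3/2}(1-\bar\zeta z)^{-2},\qquad \zeta\in\mathbb D.$$
For $y\in\ell^2$, put $g_y=\sum_n y_nz^n/\sqrt n$ and $(\mathcal Ay)(\zeta)=\langle g_yJ\psi_\zeta,\psi_\zeta\rangle$. Appendix A shows that $\mathcal A$ maps $\ell^2$ into $L^2(\lambda)$, and that
$$\|\psi_\zeta\|^2\le2,\qquad \int|\langle u,\psi_\zeta\rangle|^2d\lambda\le\|u\|^2,\tag{5.3}$$
$$|(\mathcal Ay)(\zeta)|\le2\|y\|,\qquad \tfrac15\le\mathcal A^\dagger\mathcal A\le\tfrac23,\tag{5.4}$$
$$\int\|(g_y-g_y(\zeta))\psi_\zeta\|^2d\lambda\lesssim\|y\|^2,\qquad 
\sum_{m\ge1}\frac1m\int|\langle(z^m-\zeta^m)\psi_\zeta,u\rangle|^2d\lambda\lesssim\|u\|^2 .\tag{5.5}$$

*An exact identity.* Since $Q^\perp FQ=0$, we have $F=QF+FQ^\perp-H_F$. Let $\psi\in H^2$. Then $Q\psi=X\psi$ and $Q^\perp J\psi=JX\psi$. The expression $\langle FJ\psi,\psi'\rangle$ is symmetric in $\psi$ and $\psi'$, so
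$$\langle FJ\psi,\psi\rangle=2\langle FJ\psi,X\psi\rangle-\langle H_FJX\psi,X\psi\rangle .\tag{5.6}$$
Taking $F=1$ shows that $\langle J\psi,X\psi\rangle=0$. We may therefore subtract any constant from $F$ in the first term on the right.

Set $\psi=\psi_\zeta$ and use (5.1). The left side involves only the positive frequencies of $F\circ f$, and we obtain
$$-\mathcal AZ=2\Lambda_--2\Lambda_+Z-\Lambda_0 ,\tag{5.7}$$
where
$$\begin{aligned}
(\Lambda_+y)(\zeta)&=\langle(g_y-g_y(\zeta))J\psi_\zeta,X\psi_\zeta\rangle,\\
(\Lambda_-x)(\zeta)&=\Big\langle\sum_m\frac{x_m}{\sqrt m}(\bar z^m-\bar\zeta^m)J\psi_\zeta,X\psi_\zeta\Big\rangle,\\
(\Lambda_0x)(\zeta)&=\langle H_FJX\psi_\zeta,X\psi_\zeta\rangle .
\end{aligned}$$
By (5.4), it suffices to bound $\mathcal A^\dagger$ times the right side of (5.7).

*The case $p\ge2$.* Let $\omega(\zeta)=\|X\psi_\zeta\|$. By (5.3) and Jensen's inequality, $\|\omega\|_{L^p}\lesssim\|X\|_p$.

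Each of $\Lambda_+,\Lambda_-,\Lambda_0$ is a uniformly bounded operator $\ell^2\to L^2(\lambda)$ followed by multiplication by $\omega$. For $\Lambda_\pm$ this follows from the first bound in (5.5). For $\Lambda_0$ it follows from
$$\int\|H_FJX\psi_\zeta\|^2d\lambda\le\|H_F\|_2^2\le\|x\|^2 .$$
Finally, $\|\mathcal A^\dagger\omega\|_p\lesssim\|\omega\|_{L^p}$. This is immediate from (5.4) for $p=2$ and $p=\infty$, and follows in between by interpolation. Hence $\|Z\|_p\lesssim\|X\|_p$.

*The case $1\le p<2$.* Suppose the functional $x\mapsto(\Lambda x)(\zeta)$ has norm $n(\zeta)$. Then $\mathcal A^\dagger\Lambda$ is an integral of rank-one operators, and
$$\|\mathcal A^\dagger\Lambda\|_1\le2\int n\,d\lambda .\tag{5.8}$$

The operator $\Lambda_-$ depends antilinearly on $X$, and we regard it as defined for arbitrary $X$. For a rank-one operator $X=\langle\cdot,u'\rangle u$,
$$n(\zeta)=|\langle\psi_\zeta,u'\rangle|\Big(\sum_m\frac1m|\langle(z^m-\zeta^m)\psi_\zeta,Ju\rangle|^2\Big)^{1/2}.$$
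By Cauchy–Schwarz, (5.3) and (5.5), $\int n\,d\lambda\lesssim\|u\|\|u'\|$. Thus $\|\mathcal A^\dagger\Lambda_-\|_1\lesssim\|X\|_1$. The corresponding bound for $p=2$ was proved above, and its proof applies to any $X$. Interpolation gives $\|\mathcal A^\dagger\Lambda_-\|_p\lesssim\|X\|_p$.

The remainder $\mathcal E=\mathcal A^\dagger(2\Lambda_+Z+\Lambda_0)$ satisfies $\|\mathcal E\|_2\lesssim\|X\|_2$. By (5.2), (5.8) and the case $p=2$, it also satisfies
$$\|\mathcal E\|_1\lesssim\|X\|_2\|Z\|_2+\int\omega^2d\lambda\lesssim\|X\|_2^2 .$$
Since $\|X\|\le1$,
$$\|\mathcal E\|_p^p\le\|\mathcal E\|_1^{2-p}\|\mathcal E\|_2^{2p-2}\lesssim\|X\|_2^2\le\|X\|_p^p .\qquad∎$$

### 5.3 Reflection across the curve

The remaining estimates extend functions from $\Omega_*$ to $\Omega$ by reflection. The reflection can fail when the curve is far from a circle. We first bound the size of the set where it fails.

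For $\zeta\in\mathbb D$, define the Möbius map
$$T_\zeta(\xi)=(1-|\zeta|^2)\Big[\frac{f'(\zeta)}{\xi-f(\zeta)}+\frac{f''(\zeta)}{2f'(\zeta)}\Big]-\bar\zeta .$$
The point $T_\zeta^{-1}(0)$ is the Ahlfors–Weill reflection of $f(\zeta)$. Differentiation shows that
$$T_\zeta(f(z))=\frac{1-\bar\zeta z}{z-\zeta}-(1-|\zeta|^2)\int_\zeta^zG(\zeta,w)\,dw .$$
After an automorphism of $\mathbb D$ that moves $\zeta$ to $0$, this takes the form
$$\frac1z+h(z),\qquad h(0)=0,\qquad\frac1\pi\int_{\mathbb D}|h'|^2dA=a(\zeta)^2 .\tag{5.9}$$
Here $a(\zeta)=\|Ze_\zeta\|$ and $e_\zeta=(1-|\zeta|^2)(\sqrt n\,\zeta^{n-1})_{n\ge1}$. The normal form (5.9) determines $T_\zeta$ up to a rotation, so the construction is Möbius covariant.

We use three classical facts [18]:

- The set $T_\zeta(\Omega_*)$ lies in the disc $|t|\le2$.
- Its area is $\pi(1-a(\zeta)^2)$.
- If $S_f$ is the Schwarzian derivative, then $\sigma(\zeta):=(1-|\zeta|^2)^2|S_f(\zeta)|=6|e_\zeta^TZe_\zeta|\le6$.

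The unit vectors $e_\zeta$ satisfy $\int|e_\zeta\rangle\langle e_\zeta|\,d\lambda=1$. Put $q=\max(p,2)$. The singular value decomposition and Jensen's inequality give
$$\int\sigma^pd\lambda\le6^p\|Z\|_p^p,\qquad\int a^qd\lambda\le\|Z\|_q^q\le\|Z\|_p^p .\tag{5.10}$$

Exchanging $\Omega$ and $\Omega_*$ defines a function $a_*$ on $\Omega_*$. The Grunsky matrices of the two sides of the curve have the same singular values [19, 7]. Hence $\int a_*^qd\lambda_*\le\|Z\|_p^p$ as well.

The two sides are related by the Möbius invariant kernel
$$k(\zeta,\xi)=\frac{(1-|\zeta|^2)^2|f'(\zeta)|^2R_*(\xi)^2}{|f(\zeta)-\xi|^4}.$$
It equals the squared conformal radius of $T_\zeta(\Omega_*)$ at $T_\zeta(\xi)$. For measurable $S\subset\Omega_*$,
$$\int_Sk(\zeta,\xi)\,d\lambda_*(\xi)=\frac1\pi\,{\rm Area}\,T_\zeta(S),\qquad\int_{\mathbb D}k(\zeta,\xi)\,d\lambda(\zeta)=1-a_*(\xi)^2\le1.\tag{5.11}$$
The second identity is the area formula for the other side.

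Let $\nu(\zeta)$ be the Euclidean distance from $0$ to $T_\zeta(\overline\Omega)$, and put $\mathcal G=\{\nu>1/4\}$.

**Lemma 4.** *There is a universal $\rho>0$ with the following property. One can find points $\zeta_1,\dots,\zeta_N$ at mutual distance at least $\rho$, with $N\lesssim\|Z\|_p^p$, such that $\mathcal G$ contains the complement of the open balls $B(\zeta_i,\rho)$.*

*Proof.* We first show that $\lambda\{\nu\le1/2\}\lesssim\|Z\|_p^p$. Let $\delta$ be a small universal constant. By (5.10), it is enough to consider points $\zeta$ with $\nu(\zeta)\le1/2$ and $a(\zeta)\le\delta$. Fix such a point, and work in the coordinate $t=T_\zeta(\xi)$.

If $|1/z+h(z)|<3/4$, then $|h(z)|>1/4$. For small $\delta$, the set $\{|h|>1/4\}$ lies in $|z|>1/2$ and has area at most $16\pi\delta^2$. Integrating $|h'-z^{-2}|^2$ over this set gives
$${\rm Area}\big(\Omega\cap\{|t|<3/4\}\big)\lesssim\delta^2 .\tag{5.12}$$

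Choose $t_0\in\overline\Omega$ with $|t_0|\le1/2$, and let $\mathcal O$ be the Euclidean disc of radius $1/36$ about $t_0$. Consider $\xi\in\mathcal O\cap\Omega_*$ with $a_*(\xi)\le1/2$. Its distance $d$ from the curve is at most $1/36$, and $R_*(\xi)\le4d$ by Koebe's theorem. By (5.11),
$$\frac1\pi\int_\Omega\frac{R_*(\xi)^2}{|t-\xi|^4}\,dA(t)\ge\frac34 .$$
The region $|t-\xi|>8d$ contributes at most $1/4$. On the rest of $\Omega$ the integrand is at most $16/d^2$. So $\Omega$ has area at least $\pi d^2/32$ inside the disc $|t-\xi|<8d$, and this disc lies in $|t|<3/4$.

By (5.12) and the weak-type Hardy–Littlewood maximal inequality, the set of such $\xi$ has area $\lesssim\delta^2$. For small enough $\delta$, the set $S=\{a_*>1/2\}$ therefore fills at least half of $\mathcal O$. In other words,
$$\int_Sk(\zeta,\xi)\,d\lambda_*(\xi)\gtrsim1 .$$
Integrating over $\zeta$ and using (5.11), we obtain
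$$\lambda\{\nu\le\tfrac12,\ a\le\delta\}\lesssim\lambda_*(S)\lesssim\|Z\|_p^p .$$

Next, suppose $f$ has the form (5.9). The definition of $T_{\zeta'}$ gives $T_{\zeta'}(t)=t+O(|\zeta'|)$ as $\zeta'\to0$, uniformly in $f$ and in $|t|\le1$. By covariance, there is a universal $\rho$ such that $\nu(\zeta)\le1/4$ implies $\nu\le1/2$ on $B(\zeta,\rho)$.

Take a maximal $\rho$-separated subset of $\{\nu\le1/4\}$. The balls of radius $\rho/2$ about its points are disjoint and lie in $\{\nu\le1/2\}$. This bounds $N$, and maximality gives the covering property. ∎

For $\zeta\in\mathcal G$, let $D_\zeta=T_\zeta^{-1}\{|t|<1/8\}\subset\Omega_*$. On $D_\zeta$ we have $1/64\le k(\zeta,\cdot)\le4$. By (5.11), these discs have bounded size and bounded overlap:
$$\lambda_*(D_\zeta)\le1,\qquad\lambda\{\zeta\in\mathcal G:\xi\in D_\zeta\}\le64 .\tag{5.13}$$

To differentiate the reflection we use homogeneous coordinates. The vector $\mathbf y=(f,1)/\sqrt{f'}$ satisfies $\mathbf y''=-\frac12S_f\,\mathbf y$ and $\det(\mathbf y,\mathbf y')=-1$. Define
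$$\mathbf Y(\zeta)=\bar\zeta\,\mathbf y(\zeta)+(1-|\zeta|^2)\,\mathbf y'(\zeta).$$
The ratio of the two components of $\mathbf Y+t\mathbf y$ is $T_\zeta^{-1}(t)$. On the unit circle $\mathbf Y=\bar\zeta\mathbf y$. Inside the disc,
$$\partial\mathbf Y=-\tfrac12(1-|\zeta|^2)S_f\,\mathbf y,\qquad\bar\partial\mathbf Y=\frac{\mathbf y-\zeta\mathbf Y}{1-|\zeta|^2}.\tag{5.14}$$

### 5.4 An upper bound on the fermionic complexity

We use Luecking's theorem [12] in the following form. For $m\ge0$ and $1\le p<\infty$, let $\mathcal T_m$ be the operator on $H^2$ with quadratic form $\int m\,(1-|\zeta|^2)|g|^2d\lambda$. Then $\|\mathcal T_m\|_p^p\lesssim\sum_R(\int_Rm\,d\lambda)^p$, where $R$ runs over the top halves of the dyadic Carleson boxes. In particular,
$$\|\mathcal T_m\|_p\lesssim\|m\|_{L^p}.\tag{5.15}$$

**Proposition 5.** $\|X\|_p\lesssim\|Z\|_p$.

*Proof.* Let $\tilde u=(u\circ f)\sqrt{f'}\in W$, with $u$ as in Section 5.1. Put
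$$U(s_1,s_2)=\frac{u(s_1/s_2)}{s_2},\qquad\Phi(\zeta)=U(\mathbf Y(\zeta)).$$
The function $\Phi$ is smooth on $\mathcal G$ and up to the unit circle, where it equals $\zeta\tilde u$.

The function $t\mapsto U(\mathbf Y+t\mathbf y)$ is holomorphic for $|t|\le1/4$. With $\xi(t)=T_\zeta^{-1}(t)$, its modulus is
$$(1-|\zeta|^2)^{-1/2}\,|u(\xi(t))|\,|\xi'(t)|^{1/2}.$$
Cauchy's estimates on $|t|<1/8$, together with (5.14), give
$$(1-|\zeta|^2)^{1/2}|\Phi|\lesssim\ell(\zeta),\qquad(1-|\zeta|^2)^{3/2}|\partial\Phi|\lesssim\sigma(\zeta)\,\ell(\zeta),$$
where $\ell(\zeta)^2=\int_{D_\zeta}|u|^2R_*\,d\lambda_*$.

Choose a cutoff $0\le\chi\le1$ that vanishes on the balls $B(\zeta_i,\rho)$, equals $1$ outside the balls $B(\zeta_i,2\rho)$, and has bounded hyperbolic gradient. Put $m=\chi\sigma+(1-|\zeta|^2)|\nabla\chi|$. By (5.10) and Lemma 4,
$$\|m\|_{L^p}\lesssim\|Z\|_p,\qquad(1-|\zeta|^2)^{3/2}|\partial(\chi\Phi)|\lesssim m\,\ell .$$

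For a polynomial $g$, Stokes' theorem gives
$$\langle\tilde u,g\rangle=\frac1\pi\int_{\mathbb D}\partial(\chi\Phi)\,\bar g\,dA .$$
Thus $P|_W=\mathsf A^\dagger\mathsf B$, where $\mathsf A$ and $\mathsf B$ map into $L^2(\lambda)$:
$$\mathsf Ag=m^{1/2}(1-|\zeta|^2)^{1/2}g,\qquad\mathsf B\tilde u=m^{-1/2}(1-|\zeta|^2)^{3/2}\partial(\chi\Phi).$$
Here $\mathsf B\tilde u$ is set to zero where $m=0$.

We have $\mathsf A^\dagger\mathsf A=\mathcal T_m$. For $\mathsf B$,
$$\|\mathsf B\tilde u\|^2\lesssim\int_{\Omega_*}m_*\,|u|^2R_*\,d\lambda_*,\qquad m_*(\xi)=\int_{\{\zeta\in\mathcal G:\ \xi\in D_\zeta\}}m\,d\lambda .$$
In the conformal coordinate of $\Omega_*$, the right side is the quadratic form of $\mathcal T_{m_*}$. By (5.13) and Schur's test, $\|m_*\|_{L^p}\lesssim\|m\|_{L^p}$. Applying (5.15) on both sides of the curve, we conclude that
$$\|X\|_p\le\|\mathsf A\|_{2p}\|\mathsf B\|_{2p}\lesssim\|m\|_{L^p}\lesssim\|Z\|_p .\qquad∎$$

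### 5.5 Strongly squeezed modes

Propositions 3 and 5 compare $\sin\theta_j$ with $\tanh r_j$. The angles $\theta_j$ are bounded, but the $r_j$ are not. We still have to show that a few strongly squeezed modes cannot dominate the bosonic complexity.

**Proposition 6.** *With $N$ as in Lemma 4, $\ \sinh r_j\lesssim1+N/j$ for all $j$.*

*Proof.* By (5.1), the map $F\mapsto Zx$ has singular values $\sinh r_j$ with respect to the norm $\|F\|_D$. For each integer $L\ge1$, we will find a subspace of codimension $\lesssim N/L$ on which $\|Zx\|\lesssim L\|F\|_D$. The min–max principle then proves the claim.

For any Lipschitz extension $\tilde\Phi$ of $F\circ f$ from the circle to the disc, Stokes' theorem and Bessel's inequality give
$$\|Zx\|^2\le\frac1\pi\int_{\mathbb D}|\partial\tilde\Phi|^2dA .\tag{5.16}$$
On $\mathcal G$, put $\Phi(\zeta)=F(T_\zeta^{-1}(0))$. By (5.14), the bound $\sigma\le6$ and Cauchy's estimate,
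$$(1-|\zeta|^2)^2|\nabla\Phi|^2\lesssim\int_{D_\zeta}|F'|^2dA .\tag{5.17}$$
By (5.13), it follows that $\int_{\mathcal G}|\nabla\Phi|^2dA\lesssim\|F\|_D^2$.

*The exceptional regions.* Take closed balls about the $\zeta_i$ with radii between $3\rho$ and $4\rho$, in general position. Form their union and fill its holes. The result is a disjoint union of closed Jordan domains $\mathcal K_l$. Their boundaries have total length $\lesssim N$. Since the $\zeta_i$ are separated, the length of boundary inside any unit ball is bounded.

Divide each $\partial\mathcal K_l$ into consecutive arcs of length between $\rho/2$ and $\rho$, with endpoints $z_{l,0},z_{l,1},\dots$. There are $\lesssim N$ such points in total. The balls $B_{l,i}=B(z_{l,i},2\rho)$ lie in $\mathcal G$ and have bounded overlap. They cover the $\rho$-neighbourhood of the boundaries.

Let $M_{l,i}$ be the supremum of $(1-|\zeta|^2)|\nabla\Phi|$ over $B_{l,i}$. If $\xi\in D_\zeta$ for some $\zeta\in B_{l,i}$, then Koebe's distortion theorem gives $k(\cdot,\xi)\gtrsim1$ throughout $B_{l,i}$. By (5.11), a given $\xi$ has this property for only a bounded number of the balls. Hence (5.17) gives
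$$\sum_{l,i}M_{l,i}^2\lesssim\|F\|_D^2 .\tag{5.18}$$

*The constraints.* Put $\kappa_l=\Phi(z_{l,0})$. Require $\Phi(z_{l,i})=\kappa_l$ whenever $i$ is a positive multiple of $L$. These are $\lesssim N/L$ continuous linear conditions on $F$.

Each point $z_{l,i}$ is fewer than $L$ steps from a point where $\Phi=\kappa_l$. Summing the increments along these steps, and using Cauchy–Schwarz and (5.18), we obtain
$$\sum_{l,i}|\Phi(z_{l,i})-\kappa_l|^2\lesssim L^2\|F\|_D^2 .\tag{5.19}$$

*The extension.* Let $\tilde\Phi=\Phi$ outside the $\mathcal K_l$. Inside $\mathcal K_l$, let
$$\tilde\Phi=\kappa_l+\big(1-{\rm dist}(\cdot,\partial\mathcal K_l)/\rho\big)_+\,(\Phi-\kappa_l).$$
This uses $\Phi$ only on $\mathcal G$. On $B_{l,i}$ we have $|\Phi-\kappa_l|\lesssim|\Phi(z_{l,i})-\kappa_l|+M_{l,i}$. Therefore (5.18) and (5.19) give
$$\int_{\mathbb D}|\nabla\tilde\Phi|^2dA\lesssim L^2\|F\|_D^2 .$$
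Together with (5.16), this is the required bound. ∎

### 5.6 Proof of Theorem 1

For $j>N$, Proposition 6 gives $r_j\lesssim1$, and hence $r_j\lesssim\tanh r_j$. For $j\le N$ it gives $r_j\lesssim1+\ln(N/j)$. The $p$-th powers of these last bounds sum to $\lesssim N$. By Lemma 4,
$$\sum_jr_j^p\lesssim N+\|Z\|_p^p\lesssim\|Z\|_p^p .$$
Combining this with Propositions 3 and 5, we have
$$\sum_jr_j^p\;\lesssim\;\|Z\|_p^p\;\lesssim\;\|X\|_p^p\;\lesssim\;\|Z\|_p^p\;\le\;\sum_jr_j^p .$$
Since $\frac2\pi\theta\le\sin\theta\le\theta$ on $[0,\pi/2]$, equation (3.1) now gives (1.1). ∎

The theorem also holds with a reference state $U|0\rangle$, where $U$ is a product of unitary exponentials of smeared stress tensors. Such a $U$ is a Gaussian unitary in both descriptions, so applying $U^{-1}$ to both states preserves both complexities.

## 6 Examples

### 6.1 The example with one mode

The main example of [5] is $|\Psi_\beta\rangle=e^{\beta(L_{-2}-L_2)}|0\rangle$, where $\beta$ is real and $L_{-2}=\sum_k(k+1)c^\dagger_{k+2}c_k$.

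**Corollary 7.** *For $|\beta|\ge1$ and $1\le p<\infty$, both $\mathcal C_p^b$ and $\mathcal C_p^f$ lie between constant multiples of $|\beta|^{1/p}$.*

*Proof.* Let $\mathcal D$ be the one-particle generator, and let $\Pi$ project on the Fermi sea. Only two couplings cross the Fermi level, each of size $1/2$. Hence $\|[\mathcal D,\Pi]\|_1=2$.

The operator $e^{\beta\mathcal D}\Pi e^{-\beta\mathcal D}-\Pi$ has singular values $\sin\theta_j$, each occurring twice. Integrating its derivative in $\beta$ gives
$$\sum_j\sin\theta_j\le|\beta| .\tag{6.1}$$

The operators $L_{\pm2}/2$ and $L_0/2+1/16$ generate $su(1,1)$, and the vacuum has lowest weight $1/16$. Thus $\langle0|\Psi_\beta\rangle=(\cosh2\beta)^{-1/8}$, and (3.2) gives
$$\sum_j\ln\cosh r_j=\tfrac14\ln\cosh2\beta .$$
So $\sum_j r_j^2\gtrsim|\beta|$, and Theorem 1 gives $\sum_j\theta_j^2\gtrsim|\beta|$.

Combine this with (6.1), the bound $\theta_j<\pi/2$, and Hölder's inequality. It follows that $\sum_j\theta_j^p$ is comparable to $|\beta|$ for every $p$. Theorem 1 then gives the bosonic statement. ∎

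The fermionic complexity is therefore finite at every $\beta$ and unbounded in $\beta$, so it is not quasi-periodic. The argument for (6.1) also proves finiteness for any generator with finitely many Fourier modes. This includes the two-mode example of [5].

If the exact matrix $K$ is truncated to finitely many modes, the complexity increases to its continuum value as the cutoff is removed. In [5] the generator was truncated before it was exponentiated. We expect that this caused the oscillations, but we have not analysed the truncated problem.

### 6.2 The operator norm

For $f(z)=z/(1+sz^2)$ with $0<s<1$, the Grunsky matrix is $Z=-{\rm diag}(s,s^2,\dots)$. As $s\to1$, we have $r_1\to\infty$ while $\theta_1<\pi/2$. So (1.1) fails for $p=\infty$.

### 6.3 Displaced states

Take $Z=0$ and $V(z)=\ln\frac{1+sz}{1-sz}$, with $0<s<1$. This is the bosonic coherent state with $v_n=2s^n/\sqrt n$ for odd $n$ and $v_n=0$ for even $n$. Equation (4.1) gives
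$$K(z,w)=\frac{2s}{(1-sz)(1+sw)} .$$
This kernel has rank one, with $\theta_1=2\arctan s$. The fermionic complexity stays bounded as $s\to1$. The bosonic complexity assigned to this state in [5] is $\|v\|$, which diverges. So the equivalence does not extend to displaced states.

The same example disproves the multi-mode formula $\mathcal C_1^f=4(\sum_nn|v_n|^2)^{1/2}$ proposed in [5]. That formula gives $8s/\sqrt{1-s^4}$, whereas the exact value is $8\arctan s$. Truncating $V$ gives kernels that converge to $K$ in trace norm, so the formula also fails for states with finitely many excited modes.

## 7 Conclusions

We have compared two inequivalent gate sets on all centred states that are Gaussian for both. Changing the gate set changes the complexity by at most a constant factor, for every Schatten norm with $1\le p<\infty$. The compactness of the fermionic rotation angles does not spoil this, because strong squeezing of one bosonic mode forces many other modes to be squeezed as well (Proposition 6). Unbounded differences do occur for displaced states and for the operator norm.

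We have not determined the best constants in (1.1), apart from the upper constant for $p=2$. It would be interesting to find them, and to see whether a similar equivalence holds for non-abelian bosonisation.

## A Wavelet integrals

Put $t=|\zeta|^2$, so that $d\lambda=dt\,d(\arg\zeta)/2\pi(1-t)^2$ and
$$\psi_\zeta=(1-t)^{3/2}\sum_{n\ge1}n\,\bar\zeta^{\,n-1}z^{n-1}.$$
Then $\|\psi_\zeta\|^2=1+t$. If $u$ has Fourier coefficients $u_n$, then
$$\int|\langle u,\psi_\zeta\rangle|^2d\lambda=\sum_{n\ge1}\frac n{n+1}|u_{n-1}|^2 .$$
This proves (5.3).

The Hankel operator $Pg_yP^\perp$ has Hilbert–Schmidt norm $\|y\|$, which gives the pointwise bound in (5.4). Explicitly,
$$(\mathcal Ay)(\zeta)=(1-t)^3\sum_{n\ge1}\frac{y_n}{\sqrt n}\binom{n+2}3\zeta^{n-1}.$$
So $\mathcal A^\dagger\mathcal A$ is diagonal, with entries $\frac23\frac{(n+1)(n+2)}{(n+3)(n+4)}$. These lie in $[\frac15,\frac23]$.

The coefficient of $z^{n-1}$ in $(z^m-\zeta^m)\psi_\zeta$ has angular dependence $e^{i(m-n+1)\arg\zeta}$. Its squared norm in $L^2(\lambda)$ is
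$$I_{mn}=\int_0^1(1-t)\Big((n-m)_+\,t^{(n-m-1)/2}-n\,t^{(n+m-1)/2}\Big)^2dt .$$
We estimate it in three ranges.

- For $m\ge n$, direct integration gives $I_{mn}\le(n/m)^2$.
- For $n/2<m<n$, bounding the two terms separately gives $I_{mn}\le4$.
- For $m\le n/2$, the inequality $|n(1-t^m)-m|\le m(1+n(1-t))$ gives
$$I_{mn}\le m^2\int_0^1(1-t)\,t^{n/2-1}(1+n(1-t))^2dt\lesssim(m/n)^2 .$$

Consequently $\sum_nI_{mn}\lesssim m$ and $\sum_mI_{mn}/m\lesssim1$. By angular orthogonality, the two expressions in (5.5) equal
$$\sum_m\frac{|y_m|^2}m\sum_nI_{mn}\qquad\text{and}\qquad\sum_n|u_{n-1}|^2\sum_m\frac{I_{mn}}m .$$
This proves (5.5).

## References

[1] M. R. Dowling and M. A. Nielsen, *The geometry of quantum computation*, quant-ph/0701004.

[2] R. Jefferson and R. C. Myers, *Circuit complexity in quantum field theory*, arXiv:1707.08570.

[3] L. Hackl and R. C. Myers, *Circuit complexity for free fermions*, arXiv:1803.10638.

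[4] R. Khan, C. Krishnan and S. Sharma, *Circuit complexity in fermionic field theory*, arXiv:1801.07620.

[5] D. Ge and G. Policastro, *Circuit complexity and 2D bosonisation*, arXiv:1904.03003.

[6] G. L. Jones, *The Grunsky operator and the Schatten ideals*, Michigan Math. J. 46 (1999) 93.

[7] L. A. Takhtajan and L.-P. Teo, *Weil–Petersson metric on the universal Teichmüller space*, Mem. Amer. Math. Soc. 183 (2006).

[8] Y. Shen, *On Grunsky operator*, Sci. China Ser. A 50 (2007) 1805.

[9] P. Kristel, E. Schippers and W. Staubach, *A fermionic Grunsky operator* (2025).

[10] D. Martino and Y. Wang, *Comparing the Möbius and the Loewner energy of a Jordan curve*, arXiv:2611.41436.

[11] L. Ahlfors and G. Weill, *A uniqueness theorem for Beltrami equations*, Proc. Amer. Math. Soc. 13 (1962) 975.

[12] D. H. Luecking, *Trace ideal criteria for Toeplitz operators*, J. Funct. Anal. 73 (1987) 345.

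[13] R. Rochberg and S. Semmes, *Nearly weakly orthonormal sequences, singular value estimates, and Calderón–Zygmund operators*, J. Funct. Anal. 86 (1989) 237.

[14] A. Alexandrov and A. Zabrodin, *Free fermions and tau-functions*, arXiv:1212.6049.

[15] L.-P. Teo, *Analytic functions and integrable hierarchies: characterization of tau functions*, hep-th/0305005.

[16] H. Hedenmalm and S. Shimorin, *Gaussian analytic functions and operator symbols of Dirichlet type*, arXiv:1903.12223.

[17] G. Segal, *Unitary representations of some infinite dimensional groups*, Commun. Math. Phys. 80 (1981) 301.

[18] Ch. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht (1975).

[19] M. Schiffer, *Fredholm eigenvalues and Grunsky matrices*, Ann. Polon. Math. 39 (1981) 149.
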